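# The Power of Perturbation: Nearly Tight Bounds for Adaptive Submodular Maximization with a $k$-System Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive submodular maximization models sequential decisions in which every selected element reveals a random state. We study this problem for non-monotone utilities under a $k$-system constraint. The best known approximation ratio is $k+2\sqrt{k+1}+2$, while the known hardness results are of the form $k+O(1)$. We show that the true additive term is logarithmic in $k$, up to a $\log\log k$ factor. A greedy policy with randomly perturbed marginal gains achieves the ratio $(k+1)^{1+1/k}=k+\ln k+1+o(1)$, without the usual assumption of pointwise submodularity. Conversely, every policy that makes subexponentially many independence queries has ratio $k+\Omega(\log k/\log\log k)$, even if it knows the utility function and the prior. Since $k$-extendible systems admit the ratio $k+2+1/k$, this also separates the two classes of constraints by an unbounded additive term.

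## 1 Introduction

In applications such as sensor placement, viral marketing and active learning, the outcome of one selection is observed before the next is made. Golovin and Krause (2011a) introduced adaptive submodularity to capture diminishing returns in this setting. Given a ground set $\mathcal N$ of $n$ elements with random states and a family $\mathcal I$ of feasible sets, the problem is

$$\max\{f_{\rm avg}(\pi):\ \text{the policy }\pi\text{ always selects a set in }\mathcal I\},\tag{1}$$

where $f_{\rm avg}(\pi)$ is the expected utility of $\pi$. We consider the case where $\mathcal I$ is a $k$-system. This class contains matroids, intersections of $k$ matroids and $k$-extendible systems.

For adaptive monotone utilities, the greedy policy has ratio $k+1$ (Golovin and Krause, 2011b). Without monotonicity, a selection can destroy future value, and it cannot be undone. Han et al. (2021) obtained the first guarantee for this case, $(1+\sqrt{k+1})^2$, by discarding each greedy choice at random. Their analysis also assumes pointwise submodularity. Tang (2022) removed that assumption at the cost of the ratio $2k+4$.

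These results leave the cost of non-monotonicity undetermined. The additive term could be of order $\sqrt k$, or it could be a constant. We show that it is neither. Our contributions are as follows.

- We present a policy, PerturbedGreedy, with ratio $(k+1)^{1+1/k}=k+\ln k+1+o(1)$ (Theorem 1). It needs only non-negativity and adaptive submodularity, and it improves both earlier ratios for every $k\ge1$.

- We prove that no policy with subexponentially many independence queries has a ratio better than $k+\Omega(\log k/\log\log k)$ (Theorem 3). This is our main technical result. It holds with unlimited computation, with full knowledge of the utility and the prior, and for pointwise submodular utilities. To our knowledge, it is the first hardness result for submodular maximization over $k$-systems that exceeds $k$ by an unbounded amount.

- We show that the ratio $k+2+1/k$ is achievable on $k$-extendible systems (Theorem 2). Hence general $k$-systems are strictly harder than $k$-extendible systems in the adaptive setting.

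The main text gives the constructions and the ideas. Complete proofs are in the appendices.

## 2 Related Work

**Non-Adaptive Algorithms:** The greedy algorithm has ratio $k+1$ for monotone functions over $k$-systems (Fisher et al., 1978; Calinescu et al., 2011). For non-monotone functions, Gupta et al. (2010) obtained $O(k)$, Feldman et al. (2017; 2020) obtained $k+O(\sqrt k)$, and Han et al. (2021) obtained $(1+\sqrt k)^2$. Feldman et al. (2017) also showed that sampling followed by greedy gives $(k+1)^2/k$ on $k$-extendible systems. Theorem 2 adapts their argument.

Local search does better for intersections of matroids (Feldman and Ward, 2026; Singer and Thiery, 2026), but it removes selected elements, which a policy cannot do. Aggarwal (2026) obtains the same constant $(k+1)^{1+1/k}$ as Theorem 1 for a different problem, namely random-order streaming over systems with a bounded-exchange property, by an exchange-based algorithm.

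**Adaptive Algorithms:** Non-monotone adaptive maximization was studied under a cardinality constraint by Gotovos et al. (2015) and under a knapsack constraint by Amanatidis et al. (2020). Table 1 lists the results for $k$-systems. We borrow the idea of random multipliers from online matching (Aggarwal et al., 2011), and our analysis of them follows the critical-value method of Devanur et al. (2013).

**Hardness:** Badanidiyuru and Vondrák (2014) ruled out ratios below $k$ for $k$-systems, and Feldman et al. (2017) ruled out ratios below $k+\frac12$ already for $k$-extendible systems. Like these works, we hide a large independent set from the oracle. Golovin and Krause (2011a) used secret sharing to prove hardness for utilities that are not adaptive submodular. We use it to control what the states reveal while keeping adaptive submodularity.

**Table 1.** Non-monotone adaptive submodular maximization with a $k$-system constraint.

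| Result | Source | Ratio | Needs pointwise submodularity? |
|---|---|---|---|
| AdaptRandomGreedy | Han et al. (2021) | $k+2\sqrt{k+1}+2$ | yes |
| Sampling-based greedy | Tang (2022) | $2k+4$ | no |
| PerturbedGreedy | this work | $k+\ln k+1+o(1)$ | no |
| Hardness | Feldman et al. (2017) | $k+\frac12-\epsilon$ | – |
| Hardness | this work | $k+\Omega(\log k/\log\log k)$ | – |

## 3 Preliminaries and Notations

We write $S+u=S\cup\{u\}$ and $x^+=\max\{x,0\}$. An *independence system* is a non-empty family $\mathcal I\subseteq2^{\mathcal N}$ that is closed under taking subsets. Its members are called *independent*, and its rank $r$ is their maximum size. A *base* of $Y\subseteq\mathcal N$ is a maximal independent subset of $Y$.

**Definition 1.** An independence system is a *$k$-system* if $|X|\le k|X'|$ for any two bases $X,X'$ of the same set. It is *$k$-extendible* if, whenever $A\subseteq B\in\mathcal I$, $u\notin B$ and $A+u\in\mathcal I$, there is $D\subseteq B\setminus A$ with $|D|\le k$ and $(B\setminus D)+u\in\mathcal I$.

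A random realization $\Phi$, drawn from a known prior, assigns a state to every element. The utility is $f(S,\Phi)\ge0$. A policy selects elements one at a time and observes their states. It may use coins that are independent of $\Phi$. Its observations form a *partial realization* $\psi$ with domain ${\rm dom}(\psi)$. We consider only partial realizations of positive probability, and we define

$$\Delta(u\mid\psi)=\mathbb E\big[f({\rm dom}(\psi)+u,\Phi)-f({\rm dom}(\psi),\Phi)\ \big|\ \Phi\text{ extends }\psi\big].$$

**Definition 2.** The function $f$ is *adaptive submodular* if $\Delta(u\mid\psi)\ge\Delta(u\mid\psi')$ whenever $\psi\subseteq\psi'$ and $u\notin{\rm dom}(\psi')$. It is *pointwise submodular* if $f(\cdot,\phi)$ is submodular for every realization $\phi$ of positive probability.

Throughout, $f$ is non-negative and adaptive submodular. Policies access $\Delta$ and $\mathcal I$ through oracles. Let $\pi_{\rm opt}$ be an optimal policy for Problem (1), and let $O$ be the random set it selects. A policy $\pi$ has ratio $\alpha$ if $f_{\rm avg}(\pi_{\rm opt})\le\alpha f_{\rm avg}(\pi)$.

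Suppose that $\pi$ selects $e_1,e_2,\dots$, and let $\psi_t$ be its observation after $t$ selections. Given the coins and the history of $\pi$, the law of $\Phi$ is the prior conditioned on the current observation. Hence

$$f_{\rm avg}(\pi)=\mathbb E f(\emptyset,\Phi)+\mathbb E\sum_t\Delta(e_t\mid\psi_{t-1}).\tag{2}$$

The policy $\pi@\pi'$ runs $\pi$ and then runs $\pi'$ as if from scratch. It selects the same set as $\pi'@\pi$. If $\pi$ ends with the set $S$ and the observation $\psi$, then (2) and adaptive submodularity give

$$f_{\rm avg}(\pi@\pi_{\rm opt})\le f_{\rm avg}(\pi)+\mathbb E\sum_{o\in O\setminus S}\Delta(o\mid\psi).\tag{3}$$

## 4 A Perturbed Greedy Policy

Random discarding amounts to multiplying each marginal gain by a random number in $\{0,1\}$. PerturbedGreedy also uses the numbers in between. Its multipliers have the distribution function

$$G(x)=(k+1-kx)^{-1/k},\qquad x\in[0,1].$$

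Thus a multiplier is positive with probability $p=1-(k+1)^{-1/k}$.

> **Algorithm 1: PerturbedGreedy**
>
> 1. Draw $\xi_u\sim G$ independently for all $u\in\mathcal N$. Set $S\gets\emptyset$ and $\psi\gets\emptyset$.
> 2. While some $u\notin S$ satisfies $S+u\in\mathcal I$ and $\xi_u\Delta(u\mid\psi)>0$:
>    - choose such a $u$ maximizing $\xi_u\Delta(u\mid\psi)$, breaking ties by a fixed order;
>    - add $u$ to $S$, observe its state, and update $\psi$.
> 3. Return $S$.

We first bound the damage that the policy can do to $\pi_{\rm opt}$. Call a policy *$p$-discarding* if it repeatedly names an element it has not named before, and then selects it only if a fresh coin of bias $p$ comes up heads.

**Lemma 1.** *Every $p$-discarding policy $\pi$ satisfies $f_{\rm avg}(\pi@\pi_{\rm opt})\ge(1-p)f_{\rm avg}(\pi_{\rm opt})$. Algorithm 1 can be implemented as a $p$-discarding policy.*

Under pointwise submodularity, the inequality follows from the sampling lemma of Buchbinder et al. (2014). Tang (2022) proved it without that assumption for $p=\frac12$. We handle every $p$ by comparing $\pi$ with a policy that selects all the named elements.

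Next we bound the sum in (3). Suppose that the algorithm selects $e_1,\dots,e_T$, and put $S_t=\{e_1,\dots,e_t\}$. For $u=e_t$, let $g_u=\Delta(u\mid\psi_{t-1})$ and $\theta_t=\xi_ug_u$. Let $\theta_{T+1}=0$. For every $u$ with $\{u\}\in\mathcal I$, let $t(u)$ be the last step $t\le T+1$ with $u\notin S_{t-1}$ and $S_{t-1}+u\in\mathcal I$. The usual charging argument for $k$-systems (Calinescu et al., 2011) applies to the perturbed gains.

**Lemma 2.** *In every run, $\sum_{o\in O}\theta_{t(o)}\le k\sum_{t=1}^T\theta_t$.*

This pays for part of the final marginal gain of each $u\in O\setminus S$. The unpaid part is $\rho_u=(\Delta(u\mid\psi_T)-\theta_{t(u)})^+$. If it is large, then a small multiplier would have sufficed for $u$ to be selected. The distribution $G$ is chosen so that the runs in which $u$ is selected pay for the runs in which it is not.

**Lemma 3.** *Fix the realization, an element $u$ with $\{u\}\in\mathcal I$, and all multipliers other than $\xi_u$. Then*

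$$\mathbb E\big[\rho_u\mathbf 1\{u\notin S\}\big]\le\mathbb E\big[(k-(k-1)\xi_u)\,g_u\mathbf 1\{u\in S\}\big].$$

Lemmas 2 and 3 bound the sum in (3) by $k f_{\rm avg}(\pi)$, just as in the monotone case. Together with Lemma 1, this gives our first result.

**Theorem 1.** *For every $k\ge1$, PerturbedGreedy has ratio $(k+1)^{1+1/k}$ on $k$-systems and makes $O(nr)$ oracle queries.*

**Discussion of Theorem 1:** The ratio is $4$ for $k=1$ and about $5.20$ for $k=2$. The earlier values are about $5.83$ and $7.46$. In general, the inequalities $\ln(1+k)\le k/\sqrt{1+k}$ and $e^t<(1+t)^2$ for $0<t\le1$ give $(k+1)^{1+1/k}<(1+\sqrt{k+1})^2$. The ratio is also at most $2k+2$.

### 4.1 Extendible Systems

On $k$-extendible systems no perturbation is needed. Let AdaptRandomGreedy$(p)$, from Han et al. (2021), be the following $p$-discarding policy. It names the unnamed addable element of largest marginal gain, as long as this gain is positive.

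**Theorem 2.** *On $k$-extendible systems, AdaptRandomGreedy$(\frac1{k+1})$ has ratio $k+2+1/k$.*

## 5 Hardness of Approximation

We now show that no such bound holds for general $k$-systems.

**Theorem 3.** *There is a constant $\gamma>0$ such that the following holds for every sufficiently large integer $k$ and infinitely many $n$. There are a prior on $n$ elements and a non-negative, adaptive submodular and pointwise submodular function $f$ with this property. For every feasible randomized policy $\pi$ that knows $f$ and the prior and makes at most $2^{n/(2000k^3)}$ independence queries, there is a $k$-system on which*

$$f_{\rm avg}(\pi_{\rm opt})\ge\Big(k+\gamma\frac{\ln k}{\ln\ln k}\Big)f_{\rm avg}(\pi).$$

The ground set has two parts, $\mathcal N_1$ and $\mathcal N_2$. Each part hides an independent set about $k$ times larger than any that $\pi$ can find. This accounts for the term $k$.

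The additional term comes from a random chain of $L$ nested regions in $\mathcal N_1$. A policy learns the next region only by selecting elements from the current one. These uninformed selections spill evenly into the next region. The constraint responds to the spill by demanding further selections there, and the process repeats. In the end, an $\Omega(L/k)$ fraction of the last region has been selected, and this reduces the value of $\mathcal N_2$ by the same fraction.

The optimal policy avoids the loss by starting with $\mathcal N_2$, which reveals the whole chain. For $\pi$, such a start conflicts with the selections it needs in $\mathcal N_1$.

The difficulty is that the constraint is fixed in advance. It must recognize the chain from the selected set alone, and it must do so at an additive cost of only $O(1)$ in the parameter $k$.

### 5.1 The Regions

Put

$$\kappa=k-1,\qquad c=\tfrac1{400},\qquad q=2\lceil\ln^2\kappa\rceil,\qquad L=\Big\lfloor\frac{\ln\kappa}{2\ln q}\Big\rfloor,$$

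$$\delta=\frac{c}{64\kappa q^L},\qquad R=2L(\delta^{-2}+1024\kappa^2).$$

We assume that $k$ is large. In particular, $q\ge400$ and $L\ge2$. Let $m$ be a multiple of $19200$ that is large in terms of $k$. This makes all the thresholds below integers.

Take a complete $R$-ary tree of depth $L$. A *type* assigns a symbol $x_w\in[q]$ to every non-root node $w$. The set $\mathcal N_1$ contains $2\kappa m$ numbered copies of each type. Let $Z_{\rm root}=\mathcal N_1$. Each child $w$ of a node $v$ splits $Z_v$ into three parts:

$$K_w=\{u\in Z_v:x_w\le q/2\},\qquad F_w=\{u\in Z_v:q/2<x_w<q\},\qquad Z_w=\{u\in Z_v:x_w=q\}.$$

The realization will choose a leaf $\sigma$. For each $w$ on the path to $\sigma$, only a limited number of elements of $K_w$ will have value. Let $A_\sigma$ be $\mathcal N_1$ with these sets $K_w$ removed. Then $F_w\subseteq A_\sigma$ for every non-root $w$ on the path.

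For an internal node $v$, the symbols of its $R$ children divide $Z_v$ into $q^R$ equal *cells*. A leaf $v$ has the single cell $Z_v$. Define

$$z_v=\frac{|Z_v|}{16\kappa},\qquad e_v=\frac{z_v}{\#\text{cells of }v},\qquad b_v=c\cdot{\rm depth}(v).$$

Thus $z_w=z_v/q\le cz_v$ for a child $w$ of $v$. Let $z_*$ be the common value of $z_v$ at the leaves. The two parts of the ground set have budgets $r_1=|A_\sigma|/(2\kappa)$ and $r_2=128\kappa^2r_1$, which do not depend on $\sigma$. Since $|\mathcal N_1|/4\le|A_\sigma|\le|\mathcal N_1|$ and $q^L\le\sqrt\kappa$, we have

$$2z_{\rm root}\le r_1\le8z_{\rm root},\qquad z_*\ge\frac{r_1}{8\sqrt\kappa}.\tag{4}$$

### 5.2 The Constraint on $\mathcal N_1$

Let $X\subseteq\mathcal N_1$, let $v$ be a node, and let $w$ be a child of $v$. With $C$ ranging over the cells of $v$, define

$$\begin{aligned}
{\rm def}_v(X)&=\sum_C(b_ve_v-|X\cap C|)^+,\\
{\rm fill}_v(X)&=\sum_C\min\{|X\cap C|,\ (b_v+1)e_v\},\\
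{\rm out}_w(X)&=\sum_{C\subseteq K_w}(|X\cap C|-b_ve_v)^+.
\end{aligned}$$

We use three terms:

- The node $v$ is *active* if ${\rm def}_v(X)\le cz_v$.
- A cell $C$ of $v$ is *full* if $|X\cap C|\ge(b_v+1)e_v$.
- The child $w$ is *waived* if ${\rm out}_w(X)>4cz_v$.

All three properties are preserved when $X$ grows. The root is always active.

An active node will demand a fill of about $(b_v+\frac13)z_v$. A set that meets this demand while mostly avoiding $K_w$ identifies $w$, as part (a) of the next lemma shows.

**Lemma 4.** *Let $v$ be an internal node.*

*(a) If ${\rm fill}_v(X)\ge(b_v+\frac13-18c)z_v$, then at most one child of $v$ is not waived.*

*(b) If $v$ is active and a fraction $\eta$ of its cells is full, then ${\rm fill}_v(X)\ge(b_v-c+\eta)z_v$.*

An element selected for the demand of a deep node may lie in a full cell of an ancestor. It must still count for the ancestor, since otherwise too many elements would be blocked. We record such elements in a certificate.

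**Definition 3.** A *certificate* for $X$ gives each internal node $v$ an ordered list $Y_v$ of distinct elements of $X\cap Z_v$. Each entry is labelled by an internal child $w$ of $v$ and lies in $Z_w$. The lists satisfy:

- **(V1)** $|Y_v\cap C|\le(|X\cap C|-(b_v+1)e_v)^+$ for each cell $C$ of $v$.
- **(V2)** An entry of $Y_v$ with label $w$ is preceded by at most $4cz_v$ entries that lie in $K_w$.
- **(V3)** For each internal child $w$ of $v$, each cell of $w$ contains at most $(b_w+1)e_w$ entries of $Y_v$ that have label $w$ and are not in $Y_w$.

Empty lists always form a certificate. The next lemma shows that the lists are short. Its proof is the reason that $q$ is polylogarithmic rather than constant.

**Lemma 5.** *Every certificate satisfies $|Y_v|\le17cz_v$ for all internal $v$.*

Given $X$ and a certificate, we define the *demand* $\Psi_v$ from the leaves upward. If $v$ is a leaf or is inactive, then $\Psi_v=0$. Otherwise,

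$$\Psi_v=\max\Big\{0,\ \ (b_v+\tfrac13)z_v-{\rm fill}_v(X)-|Y_v|,\ \ \max_{w\text{ child of }v}\big[\Psi_w-({\rm out}_w(X)-3cz_v)^+\big]\Big\}.\tag{5}$$

We call the second expression the *own term* of $v$, and the expression in square brackets the *term of $w$*. By Lemma 4(b) and induction, $\Psi_v\le z_v$. It follows that the term of a waived child is at most $0$. Define

$$\mathcal I_1=\{X\subseteq\mathcal N_1:\ |X|+\Psi_{\rm root}\le r_1\text{ for some certificate}\}.$$

By (4), $\mathcal I_1$ contains every set of size at most $r_1/2$. It contains no set of size more than $r_1$.

**Lemma 6.** *The family $\mathcal I_1$ is closed under taking subsets.*

The next lemma is the key to the $k$-system property. Whatever the leaf $\sigma$, every set with unused budget can be extended by many elements of $A_\sigma$.

**Lemma 7.** *Let $X\in\mathcal I_1$ with $d=r_1-|X|\ge1$, and let $\sigma$ be a leaf. There is a union of types $W\subseteq A_\sigma$ such that $|W|\ge2\kappa d$ and $X+u\in\mathcal I_1$ for all $u\in W\setminus X$.*

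### 5.3 The $k$-System

Let $|\mathcal N_2|=2\kappa r_2$. For $X\subseteq\mathcal N=\mathcal N_1\cup\mathcal N_2$, write $X_i=X\cap\mathcal N_i$. Each leaf $\lambda$ is given a perfect matching $M_\lambda$ of $\mathcal N_2$. A subset of $\mathcal N_2$ *fits* $\lambda$ if it contains at most $\kappa r_1$ pairs of $M_\lambda$.

**Lemma 8.** *The matchings can be chosen so that every subset of $\mathcal N_2$ of size $r_2/2$ fits fewer than $1024\kappa^2$ leaves.*

Fix such matchings. For $B\in\mathcal I_1$, let ${\rm key}(B)$ be the leaf reached from the root by always moving to a child $w$ that minimizes ${\rm out}_w(B)$, with ties broken by a fixed order. Call a set $X$ *coupled* if either

- $|X_1|\le r_1/2$, or
- there is $B\in\mathcal I_1$ such that $X_1\subseteq B$ and $X_2$ fits ${\rm key}(B)$.

In both cases $X_1\in\mathcal I_1$. The *visible* system is

$$\mathcal I_0=\{X:\ |X_2|\le r_2\text{ and }X\text{ is coupled}\}.$$

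We now plant the hidden sets. Let $P_1$ contain a uniformly random half of the copies of each type, and let $P_2$ be a uniformly random half of $\mathcal N_2$. All these choices are independent. Put

$$\mathcal J=\{X\subseteq P_1:\ |X|\le r_1,\text{ or }X\subseteq A_\sigma\text{ for some leaf }\sigma\}.$$

The family $\mathcal I$ consists of the sets $X$ that satisfy both of the following conditions:

1. $|X_2|\le r_2$ or $X_2\subseteq P_2$;
2. $X$ is coupled or $X_1\in\mathcal J$.

**Lemma 9.** *For every choice of $P_1$ and $P_2$, the family $\mathcal I$ is a $k$-system containing $\mathcal I_0$. Any fixed set lies in $\mathcal I\setminus\mathcal I_0$ with probability at most $2^{1-r_1/2}$.*

### 5.4 The States and the Utility

Choose a leaf $\sigma$ and a residue $a$ modulo $\kappa$, uniformly and independently. Let $H$ be the set of elements of $Z_\sigma$ whose copy number is congruent to $a$. For a child $w$ of $v$, put $h_w=(b_w+c)z_v/2$.

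The states are defined by the secret sharing scheme of Shamir (1979). To share a secret among a set with threshold $h$, choose a uniformly random polynomial of degree less than $h$, over a large prime field, whose constant term is the secret. Each element receives the value at its own non-zero point. Any $h-1$ shares are uniform and independent of the secret, and any $h$ shares determine the polynomial.

Using independent polynomials, we share the following secrets:

- for each non-root node $w$, the bit "$w$ lies on the path to $\sigma$", among $K_w$ with threshold $h_w$;
- the pair $(\sigma,a)$, among $\mathcal N_2$ with threshold $r_2/2$.

The state of an element is the list of its shares. With $y(S)=|S\cap H|/|H|$, the utility is

$$f(S,\Phi)=|S_1|-\sum_{w}\big(|S\cap K_w|-h_w\big)^++\frac{r_1}{r_2}\Big(|S_2|-y(S)\big(|S_2|-\tfrac{r_2}2\big)^+\Big),\tag{6}$$

where $w$ ranges over the non-root nodes on the path to $\sigma$. Neither $f$ nor the prior depends on $P_1$ or $P_2$.

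**Lemma 10.** *The function $f$ takes values in $[0,n]$, and it is pointwise submodular and adaptive submodular. For every $P_1$ and $P_2$, we have $f_{\rm avg}(\pi_{\rm opt})\ge(2\kappa-1)r_1$.*

A set in $\mathcal I_0$ has value at most $2r_1$. The last lemma shows that a policy confined to $\mathcal I_0$ must lose an $\Omega(L/\kappa)$ fraction of this value.

**Lemma 11.** *Every policy that always selects a set in $\mathcal I_0$ has expected utility at most*

$$2r_1-\frac{c(L-1)r_1}{64\kappa}.$$

By Lemma 9, a policy with few queries almost never leaves $\mathcal I_0$. Since $L=\Theta(\log k/\log\log k)$, Theorem 3 then follows from Lemmas 10 and 11.

**Remark:** The hard instances use correlated states. Theorem 3 makes no claim about independent states or about the non-adaptive problem, although Theorem 1 applies to both.

## 6 Conclusion

For non-monotone adaptive submodular maximization over $k$-systems, the best ratio achievable with polynomially many queries lies between $k+\Omega(\log k/\log\log k)$ and $k+\ln k+1+o(1)$. A perturbed greedy policy attains the upper bound, while $k$-extendible systems need only a constant additive term. We have not closed the remaining factor of $\log\log k$ in the additive term, and our lower bound applies only to large $k$.

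## A Missing Proofs from Section 4

### A.1 Proof of Lemma 1

Let $\tilde\pi$ use the same coins as $\pi$ and name the same elements, but select all of them. Run $\pi_{\rm opt}$ first, and let $\psi^*$ be its final observation. Let $u_j$ be the $j$-th named element. Let $\psi^j\subseteq\tilde\psi^j$ be the observations of $\pi$ and $\tilde\pi$ just before $u_j$ is named.

The $j$-th coin is independent of $u_j$, $\psi^j$ and $\psi^*$. By (2),

$$\begin{aligned}
f_{\rm avg}(\pi_{\rm opt}@\pi)-f_{\rm avg}(\pi_{\rm opt})&=p\,\mathbb E\sum_j\Delta(u_j\mid\psi^*\cup\psi^j)\\
&\ge p\,\mathbb E\sum_j\Delta(u_j\mid\psi^*\cup\tilde\psi^j)\\
&=p\big(f_{\rm avg}(\pi_{\rm opt}@\tilde\pi)-f_{\rm avg}(\pi_{\rm opt})\big)\ \ge\ -p\,f_{\rm avg}(\pi_{\rm opt}).
\end{aligned}$$

The first inequality is adaptive submodularity when $u_j\notin O$, and both terms are zero when $u_j\in O$. The second inequality is non-negativity.

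For Algorithm 1, write $\xi_u=\chi_u\xi'_u$. Here $\chi_u$ is a coin of bias $p$, and $\xi'_u$ is an independent draw from $G$ conditioned on being positive. Repeatedly name the unnamed addable element that maximizes $\xi'_u\Delta(u\mid\psi)$, as long as this value is positive, and only then reveal $\chi_u$. This selects the same sequence as Algorithm 1. ∎

### A.2 Proof of Lemma 2

The element $e_{t+1}$ was addable at step $t$, and its marginal gain was then at least as large. So $\theta_1\ge\dots\ge\theta_{T+1}=0$.

For $t\le T$, let $O_t=\{o\in O:t(o)\le t\}$. Each element of $O_t$ either lies in $S_t$ or cannot be added to it. Hence $S_t$ is a base of $S_t\cup O_t$. Since $O_t$ is independent, $|O_t|\le kt$. Therefore

$$\sum_{o\in O}\theta_{t(o)}=\sum_{t=1}^T(\theta_t-\theta_{t+1})|O_t|\le k\sum_{t=1}^T(\theta_t-\theta_{t+1})\,t=k\sum_{t=1}^T\theta_t.\qquad∎$$

### A.3 Proof of Lemma 3

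Consider the run with $\xi_u=0$, and let $\alpha=\Delta(u\mid\psi_T)$ and $\theta=\theta_{t(u)}$ in that run. For any value of $\xi_u$, the algorithm follows this run until it selects $u$. So $\rho_u=(\alpha-\theta)^+$ whenever $u\notin S$. If $\alpha\le\theta$, the left side is zero and the right side is non-negative.

Otherwise, put $x=\theta/\alpha\in[0,1)$. By adaptive submodularity, the marginal gain of $u$ is at least $\alpha$ at every step of the run. If $\xi_u>x$, then $u$ is selected no later than step $t(u)$, and $g_u\ge\alpha$. Thus the left side is at most $\alpha(1-x)G(x)$, and the right side is at least

$$\alpha\int_x^1(k-(k-1)s)\,G'(s)\,ds.$$

Since $G(s)=(k+1-ks)G'(s)$, the derivative of $(1-s)G(s)$ is $-(k-(k-1)s)G'(s)$. Hence the integral equals $(1-x)G(x)$. ∎

### A.4 Proof of Theorem 1

Let $\pi$ be Algorithm 1. Condition on $\Phi$ and $O$, which are independent of the multipliers. For $o\in O\setminus S$ we have $\Delta(o\mid\psi_T)\le\theta_{t(o)}+\rho_o$. For $o\in O\cap S$ we have $\theta_{t(o)}=\xi_og_o$. Lemmas 2 and 3 give

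$$\begin{aligned}
\mathbb E\sum_{o\in O\setminus S}\Delta(o\mid\psi_T)&\le\mathbb E\Big[k\sum_{u\in S}\xi_ug_u-\sum_{u\in O\cap S}\xi_ug_u+\sum_{u\in O\cap S}(k-(k-1)\xi_u)g_u\Big]\\
&=k\,\mathbb E\Big[\sum_{u\in S\setminus O}\xi_ug_u+\sum_{u\in O\cap S}g_u\Big]\ \le\ k\,\mathbb E\sum_{u\in S}g_u.
\end{aligned}$$

Remove the conditioning. By (2), (3) and Lemma 1,

$$(1-p)f_{\rm avg}(\pi_{\rm opt})\le f_{\rm avg}(\pi@\pi_{\rm opt})\le(k+1)f_{\rm avg}(\pi).$$

Since $1-p=(k+1)^{-1/k}$, the ratio follows. There are at most $r+1$ iterations, and each makes $O(n)$ queries. ∎

### A.5 Proof of Theorem 2

Let $p=1/(k+1)$, and condition on $\Phi$ and $O$. We maintain a set $O'\subseteq O$ of unnamed elements with $S\cup O'\in\mathcal I$, starting from $O'=O$. Suppose that an element $u$ with marginal gain $g$ is named.

- If $u\in O'$, remove it from $O'$. If it is discarded, charge $g$.
- If $u\notin O'$ and $u$ is selected, use extendibility to remove at most $k$ elements from $O'$ so that $(S+u)\cup O'\in\mathcal I$. Charge $kg$. Each removed element was unnamed and addable, so its marginal gain was at most $g$.

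The elements left in $O'$ at the end have non-positive marginal gain. By adaptive submodularity, the total charge is therefore at least $\sum_{o\in O\setminus S}\Delta(o\mid\psi_T)$.

The expected charge of a step is $(1-p)g$ or $pkg$. Both equal $k$ times the expected gain $pg$ of that step. By (2), (3) and Lemma 1, the ratio is $(k+1)/(1-p)=k+2+1/k$. ∎

## B Missing Proofs from Section 5

### B.1 Proof of Lemma 4

(a) Suppose that two children $w,w'$ are not waived. A cell $C$ contributes at most $b_ve_v+(|X\cap C|-b_ve_v)^+$ to the fill, and also at most $(b_v+1)e_v$. A quarter of the cells lie outside $K_w\cup K_{w'}$. Hence ${\rm fill}_v(X)\le(b_v+8c+\frac14)z_v$. This contradicts the hypothesis, because $\frac14+26c<\frac13$.

(b) A cell $C$ contributes at least $b_ve_v-(b_ve_v-|X\cap C|)^+$, and a full cell contributes $e_v$ more. Sum over the cells. ∎

### B.2 Proof of Lemma 5

We use induction from the leaves upward. At depth $L-1$ there are no internal children, so the lists are empty. At any other internal node $v$, condition (V3) and the induction hypothesis show that the number of entries with a given label $w$ is at most

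$$(b_w+1)z_w+|Y_w|\le(L+2)z_v/q.$$

Suppose that $|Y_v|>16cz_v$. Let $D$ consist of the first $16cz_v$ entries, and let $w_1,\dots,w_\ell$ be the distinct labels of the later entries. By (V2), $|D\cap K_{w_j}|\le|D|/4$ for each $j$. By Markov's inequality, at least a third of the elements of $D$ lie in at most $3\ell/8$ of the sets $K_{w_j}$.

A uniformly random element of $Z_v$ lies in each $K_{w_j}$ independently with probability $\frac12$. By Hoeffding's inequality, it lies in at most $3\ell/8$ of them with probability at most $e^{-\ell/32}$. Since $|D|=c|Z_v|/\kappa$, we obtain $\ell\le32\ln(3\kappa/c)$.

The number of later entries is thus at most $32\ln(3\kappa/c)(L+2)z_v/q$. This is at most $cz_v$ for large $\kappa$, because $L=o(\ln\kappa)$ and $q\ge2\ln^2\kappa$. ∎

### B.3 Proof of Lemma 6

Delete an element $u$ from $X$ and from all lists. At a node $v$, condition (V1) can now fail only in the cell $C$ containing $u$, only by one, and only if $u$ was not in $Y_v$. If it fails, delete one more entry of $Y_v\cap C$.

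Condition (V2) survives deletions. The count in (V3) can grow only in a cell $C$ of $w$ in which an extra entry of $Y_w$ was deleted. Such a cell now contains exactly $(b_w+1)e_w$ elements of $X\setminus\{u\}$ outside $Y_w$. So (V3) holds, and we have a certificate for $X\setminus\{u\}$.

We claim that each $\Psi_v$ grows by at most $1$. It is unchanged if $u\notin Z_v$, and it is zero if $v$ is now inactive. So let $v$ be internal and still active.

If the cell of $u$ had at most $(b_v+1)e_v$ elements, then the fill drops by $1$ and $Y_v$ is unchanged. Otherwise the fill is unchanged and $Y_v$ loses at most one entry. In both cases the own term grows by at most $1$.

For a child $w$, the element $u$ lies in at most one of $Z_w$ and $K_w$. In the first case, $\Psi_w$ grows by at most $1$ by induction. In the second case, ${\rm out}_w$ drops by at most $1$. So the term of $w$ grows by at most $1$, which proves the claim.

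Hence $|X|+\Psi_{\rm root}$ does not increase. ∎

### B.4 Proof of Lemma 7

If $d>z_{\rm root}$, take $W=A_\sigma$. This set has $2\kappa r_1$ elements, and $\Psi_{\rm root}\le z_{\rm root}\le d-1$ for every set. So assume that $d\le z_{\rm root}$, and fix a certificate with $\Psi_{\rm root}\le d$.

**Step 1: a walk down the tree.** We start at the root with $D_{\rm root}=d$. At each node $v$ of the walk we maintain three properties:

- $v$ is internal and active;
- $d\le D_v\le z_v$;
- $\Psi_v\le D_v$, with equality unless $v$ is the root.

If $D_v>z_v/q$, we stop and let $w^\circ$ be any child of $v$. In this case the term of every child is at most $z_v/q\le D_v-1$, for every set and certificate.

Otherwise the own term of $v$ is at most $cz_v$. By Lemma 5, ${\rm fill}_v(X)\ge(b_v+\frac13-18c)z_v$. By Lemma 4(a), all children are waived except possibly one, which we call $w^\circ$. (If all are waived, let $w^\circ$ be any child.) If the term of $w^\circ$ is at most $D_v-1$, we stop.

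In the remaining case, the term of $w^\circ$ equals $D_v\ge1$. Then $w^\circ$ is not waived and $\Psi_{w^\circ}\ge D_v$, so $w^\circ$ is internal and active. We move to $w^\circ$ and set $D_{w^\circ}=\Psi_{w^\circ}$.

**Step 2: the addable elements.** Let $v^*$ be the node at which the walk stops, and let $w^\circ$ be the child chosen there. Let $W_0$ be the union of the cells of $v^*$ outside $Z_{w^\circ}$. If the own term of $v^*$ equals $D_{v^*}$, we also omit the full cells from $W_0$.

In that case ${\rm fill}_{v^*}(X)<(b_{v^*}+\frac13)z_{v^*}$, so Lemma 4(b) shows that at most a $\frac13+c$ fraction of the cells is full. Therefore

$$|Z_{v^*}\setminus W_0|\le(\tfrac13+c+\tfrac1q)|Z_{v^*}|.\tag{7}$$

If $v^*$ is not the root, then $\Psi_{v^*}=D_{v^*}$ while all child terms are smaller. So the own term equals $D_{v^*}$, and the full cells are omitted.

Take $u\in W_0\setminus X$ and add it to $X$. For each node $v\ne v^*$ of the walk, let $w$ be the next node. If the cell of $v$ containing $u$ was full, append $u$ to $Y_v$ with label $w$. The result is a certificate:

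- (V1) holds because the cell was full and has gained an element.
- (V2) holds because $|Y_v\cap K_w|\le{\rm out}_w(X)\le4cz_v$. Here we use (V1) and the fact that $w$ is not waived.
- (V3) holds because either $u$ is also appended to $Y_w$, or its cell of $w$ was not full. In the latter case that cell now has at most $(b_w+1)e_w$ elements.

We show, moving up the walk, that now $\Psi_v\le D_v-1$.

At $v^*$, the own term either was already at most $D_{v^*}-1$ or has dropped by $1$. The child terms are at most $D_{v^*}-1$. This is automatic if $D_{v^*}>z_{v^*}/q$. Otherwise it holds because waived children stay waived, and the term of $w^\circ$ cannot grow when $u\notin Z_{w^\circ}$.

At an earlier node $v$, the quantity ${\rm fill}_v+|Y_v|$ has grown by $1$. The term of the next node $w$ has dropped by at least $1$, since $\Psi_w$ has dropped and ${\rm out}_w$ is unchanged. All other children are waived.

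Hence $\Psi_{\rm root}\le d-1$, and $X+u\in\mathcal I_1$.

**Step 3: counting.** Let $W=W_0\cap A_\sigma$, which is a union of types.

Suppose that $v^*$ lies on the path to $\sigma$, and let $w$ be the next node on that path. Then $F_w\subseteq A_\sigma$, and (7) gives

$$|W|\ge(\tfrac12-\tfrac1q-\tfrac13-c-\tfrac1q)|Z_{v^*}|\ge|Z_{v^*}|/8.$$

Otherwise, let $w$ be the first node on the path to $\sigma$ that is not an ancestor of $v^*$. The set $W_0$ lies in the region of the parent of $w$, and membership in $W_0$ does not depend on the symbol $x_w$. So

$$|W|\ge|W_0\cap F_w|=(\tfrac12-\tfrac1q)|W_0|\ge|Z_{v^*}|/8.$$

In both cases $|W|\ge2\kappa z_{v^*}\ge2\kappa d$. ∎

### B.5 Proof of Lemma 8

Choose the matchings uniformly and independently. Fix a set $D$ of size $r_2/2$ and a leaf $\lambda$. For $r_2/8$ steps, take an element of $D$ whose partner in $M_\lambda$ is still unknown, and expose that partner.

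At each step at least $r_2/4$ other elements of $D$ are still available. So the partner lies in $D$ with conditional probability at least $1/(8\kappa)$. The number of pairs inside $D$ thus dominates a binomial variable with mean $r_2/(64\kappa)=2\kappa r_1$. By the Chernoff bound, $D$ fits $\lambda$ with probability at most $e^{-r_2/(512\kappa)}$.

The probability that some $D$ fits $1024\kappa^2$ leaves is therefore at most

$$2^{2\kappa r_2}\cdot R^{1024\kappa^2L}\cdot e^{-2\kappa r_2}.$$

This is less than $1$ when $m$ is large. ∎

### B.6 Proof of Lemma 9

Both conditions defining $\mathcal I$ are closed under taking subsets, and $\mathcal I_0\subseteq\mathcal I$. A set $X\in\mathcal I\setminus\mathcal I_0$ has either $X_2\subseteq P_2$ with $|X_2|>r_2$, or $X_1\subseteq P_1$ with $|X_1|>r_1/2$. A fixed set of $j$ elements lies inside $P_i$ with probability at most $2^{-j}$. This proves the probability bound.

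Let $S$ be a base of a set $Y$, and let $Q\subseteq Y$ be independent. We show that $|Q|\le(\kappa+1)|S|$. No element of $Q\setminus S$ can be added to $S$. Also, $|Q_1|\le\kappa r_1$ and $|Q_2|\le\kappa r_2$.

**The second part.** We claim that $|Q_2|\le\kappa|S_2|$. This is clear if $|S_2|\ge r_2$. Otherwise, adding an element of $\mathcal N_2$ preserves condition 1. It also preserves condition 2, unless that condition relies on $S_2$ fitting a leaf $\lambda$ and the new element is the $M_\lambda$-partner of an element of $S_2$. So $|Q_2|\le2|S_2|$.

**The first part.** If $|S_2|\ge\kappa r_1$, then $|Q_1|\le|S_2|$ and we are done. Otherwise $S_2$ fits every leaf. So for $X\subseteq\mathcal N_1$, the set $X\cup S_2$ is independent exactly when $X\in\mathcal I_1\cup\mathcal J$. It suffices to show that $|Q_1|\le(\kappa+1)|S_1|$.

This is clear if $|S_1|\ge r_1$. If $|S_1|<r_1/2$, then every element of $\mathcal N_1\setminus S_1$ can be added, so $Q_1\subseteq S_1$.

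Now let $r_1/2\le|S_1|<r_1$. If $|Q_1|\le r_1$, then $|Q_1|\le2|S_1|$. Otherwise $Q_1\subseteq P_1\cap A_\sigma$ for some leaf $\sigma$, and there are two cases.

- If $S_1\in\mathcal J$, then every element of $P_1\setminus S_1$ can be added, so $Q_1\subseteq S_1$.
- If $S_1\in\mathcal I_1$, take $W$ from Lemma 7. The set $W\cap P_1$ has at least $\kappa(r_1-|S_1|)$ elements, and those outside $S_1$ cannot lie in $Q_1$. Since $|P_1\cap A_\sigma|=\kappa r_1$,

$$|Q_1|\le\kappa r_1-\kappa(r_1-|S_1|)+|S_1|=(\kappa+1)|S_1|.\qquad∎$$

### B.7 Proof of Lemma 10

The sets $K_w$ along a path are disjoint, and $0\le y\le1$. Hence $0\le f\le n$.

By (6), the marginal gain of $u\in\mathcal N_1\setminus S$ is

$$1-\sum_{w\text{ on the path}}\mathbf 1\{u\in K_w,\ |S\cap K_w|\ge h_w\}-\frac{r_1}{r_2}\cdot\frac{\mathbf 1\{u\in H\}}{|H|}\big(|S_2|-\tfrac{r_2}2\big)^+.$$

The marginal gain of $u\in\mathcal N_2\setminus S$ is

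$$\frac{r_1}{r_2}\big(1-y(S)\,\mathbf 1\{|S_2|\ge r_2/2\}\big).$$

Both are non-increasing in $S$, so $f$ is pointwise submodular.

Both are also determined by the states of $S$. Indeed, the bit of $w$ matters only when $|S\cap K_w|\ge h_w$, and $H$ matters only when $|S_2|\ge r_2/2$. In each case the relevant secret is then known. So $\Delta(u\mid\psi)$ equals the pointwise marginal gain in every realization that extends $\psi$. Given $\psi\subseteq\psi'$, we may use a realization that extends $\psi'$ for both, which proves adaptive submodularity.

Finally, consider the policy that selects $P_2$, thereby learns $(\sigma,a)$, and then selects $(P_1\cap A_\sigma)\setminus H$. It is feasible, and its value is at least $2\kappa r_1-|H|$. By (4), $|H|=16z_*\le8r_1/q\le r_1$. ∎

### B.8 Proof of Lemma 11

Let $S\in\mathcal I_0$ be the final set, and put

$$\Lambda=(r_1-|S_1|)+\sum_{w\text{ on the path}}(|S\cap K_w|-h_w)^+.$$

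All the summands are non-negative. The last term of (6) is non-decreasing in $|S_2|$, and $|S_2|\le r_2$. Hence

$$f(S,\Phi)\le2r_1-\Lambda-\tfrac12r_1\,y(S).\tag{8}$$

**Step 1: removing the shares.** For a sharing with threshold $h$, the first $h-1$ shares that the policy observes are uniform and independent of the secret. All later shares are determined by these and the secret. We can therefore draw the uniform values in advance, independently of $(\sigma,a)$, and fix them together with the coins of the policy.

The policy is now deterministic, and it receives only two kinds of information:

- When $|S\cap K_w|$ reaches $h_w$, it is told whether $w$ is on the path. We say that $w$ is *tested*.
- When $|S_2|$ reaches $r_2/2$, it is told $(\sigma,a)$.

**Step 2: auxiliary runs.** For an internal node $v$, define the *$v$-run* as follows. A tested node is reported to be on the path exactly when it is $v$ or an ancestor of $v$. The run stops as soon as one of three events occurs:

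- $|S\cap Z_v|=(b_v+c)z_v$, in which case we say that the run *completes*;
- $|S_2|=r_2/2$;
- the policy halts. (We let it halt if the reports are impossible under the prior.)

Let $X^v$ be the set selected by then. It does not depend on $\sigma$ or $a$. Call a child $w$ of $v$ *typical* if it satisfies the following conditions.

- **(T1)** The $v$-run tests neither $w$ nor any descendant of $w$.
- **(T2)** If the $v$-run completes, then ${\rm def}_w(X^v)\le cz_w$.
- **(T3)** If $|X^v_2|=r_2/2$, then $X^v_2$ fits no leaf in the subtree of $w$.

We claim that at most $\delta^{-2}+1024\kappa^2$ children are not typical. By Lemma 8, fewer than $1024\kappa^2$ children violate (T3).

For the other two conditions, give $Z_v$ the uniform measure, and let $g$ be the indicator of $X^v\cap Z_v$. Its mean $\mu$ is at most $b_w/(16\kappa)$, with equality if the run completes. Let $g_w$ be the conditional expectation of $g$ given the symbols of all nodes in the subtree of $w$.

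These groups of symbols are independent for different children. So the functions $g_w-\mu$ are mutually orthogonal projections of $g-\mu$, and Bessel's inequality gives $\sum_w\|g_w-\mu\|_2^2\le1$. Thus all but at most $\delta^{-2}$ children satisfy $\|g_w-\mu\|_2\le\delta$.

Fix such a child $w$. For any disjoint sets $D\subseteq Z_v$ that are defined by the symbols in its subtree,

$$\sum_D\big|\,|X^v\cap D|-\mu|D|\,\big|\le\delta|\mathcal N_1|=cz_*/4.\tag{9}$$

Applying (9) to the cells of $w$ gives (T2). Next, let $w'$ be $w$ or a descendant of $w$, and let $v'$ be its parent. Applying (9) to $K_{w'}$ gives

$$|X^v\cap K_{w'}|\le b_wz_{v'}/2+cz_*/4<h_{w'}.$$

This is (T1), and the claim is proved.

By the choice of $R$ and a union bound, with probability at least $\frac12$ all non-root nodes on the path $v_0,v_1,\dots,v_L=\sigma$ are typical. Fix such a leaf $\sigma$. By (T1), for every $i<L$ and every $a$, the real execution agrees with the $v_i$-run until that run stops. In particular, $X^{v_i}\subseteq S$.

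**Step 3: the case where every $v_i$-run completes.** Let $X=X^{v_{L-1}}$. By (T2), $|X\cap Z_\sigma|\ge(b_\sigma-c)z_*=c(L-1)z_*$. The set $X$ does not depend on $a$, and the $\kappa$ possible sets $H$ partition $Z_\sigma$ into equal parts. Hence

$$\mathbb E_a[y(S)]\ge\frac{|X\cap Z_\sigma|}{|Z_\sigma|}\ge\frac{c(L-1)}{16\kappa}.\tag{10}$$

**Step 4: the case where some $v_i$-run does not complete.** Take the least such $i$. We show that $\Lambda\ge cz_*$ for every $a$. Suppose to the contrary that $\Lambda<cz_*$.

Then $|S_1|>r_1/2$. Since $S$ is coupled, there is $B\in\mathcal I_1$ such that $S_1\subseteq B$ and $S_2$ fits ${\rm key}(B)$. Fix a certificate for $B$ with $\Psi_{\rm root}\le r_1-|B|$. Both $\Psi_{\rm root}$ and $|B\setminus S_1|$ are at most $r_1-|S_1|\le\Lambda$.

The nodes $v_0,\dots,v_i$ are active for $B$. For the root this always holds, and for the others it follows from (T2) and the minimality of $i$.

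Let $j\le i$, and write $v=v_j$ and $w=v_{j+1}$. The definition of $\Lambda$ gives $|B\cap K_w|\le h_w+\Lambda$, where $h_w=(b_v+2c)z_v/2$. Therefore

$${\rm out}_w(B)\le|B\cap K_w|-b_vz_v/2+{\rm def}_v(B)\le cz_v+\Lambda+cz_v\le3cz_v.$$

By (5), $\Psi_{v_j}\ge\Psi_{v_{j+1}}$ for all $j\le i$. So for every $j\le i$, the own term of $v_j$ is at most $\Psi_{\rm root}<cz_{v_j}$. Lemma 5 now gives

$${\rm fill}_{v_j}(B)\ge(b_{v_j}+\tfrac13-18c)z_{v_j}\qquad\text{for all }j\le i.\tag{11}$$

By Lemma 4(a), $v_{j+1}$ is the only child of $v_j$ that is not waived. It is thus the unique child that minimizes ${\rm out}$. Hence ${\rm key}(B)$ lies in the subtree of $v_{i+1}$.

Inequality (11) also gives

$$|S\cap Z_{v_i}|\ge(b_{v_i}+\tfrac13-19c)z_{v_i}>(b_{v_i}+c)z_{v_i}.$$

Since the $v_i$-run did not complete, we have $S\ne X^{v_i}$. So that run did not stop because the policy halted, and it must have stopped with $|X_2^{v_i}|=r_2/2$. But $X_2^{v_i}\subseteq S_2$ fits ${\rm key}(B)$. This contradicts (T3) for $v_{i+1}$.

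**Step 5: the bound.** By (10) and Step 4,

$$\mathbb E\big[\Lambda+\tfrac12r_1y(S)\big]\ge\frac12\min\Big\{cz_*,\ \frac{c(L-1)r_1}{32\kappa}\Big\}=\frac{c(L-1)r_1}{64\kappa}.$$

The equality uses (4) and the fact that $\kappa$ is large. The lemma now follows from (8). ∎

### B.9 Proof of Theorem 3

By (4), $n\le8\kappa r_1+256\kappa^3r_1\le264\kappa^3r_1$. So $\pi$ makes at most $2^{r_1/4}$ independence queries.

Let $\pi_0$ simulate $\pi$, answering its queries according to $\mathcal I_0$. It halts if $\pi$ tries to exceed the query bound or to select a set outside $\mathcal I_0$. The policy $\pi_0$ does not depend on $P_1$ or $P_2$, and Lemma 11 applies to it.

Fix $\Phi$ and the coins. The simulation involves at most $2^{r_1/4}+1$ relevant sets: the queried sets, and possibly one refused selection. If none of them lies in $\mathcal I\setminus\mathcal I_0$, then $\pi$ and $\pi_0$ behave identically, because $\pi$ is feasible and respects the query bound.

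By Lemma 9 and $f\le n$, averaging over $P_1$ and $P_2$ gives

$$\mathbb E[f_{\rm avg}(\pi)]\le2r_1-\frac{c(L-1)r_1}{64\kappa}+n(2^{r_1/4}+1)2^{1-r_1/2}\le2r_1\Big(1-\frac{cL}{200\kappa}\Big)$$

for large $k$ and $m$. Fix $P_1$ and $P_2$ for which $f_{\rm avg}(\pi)$ is at most this bound. By Lemma 9, $\mathcal I$ is a $k$-system. By Lemma 10,

$$f_{\rm avg}(\pi_{\rm opt})\ge\frac{\kappa-\frac12}{1-cL/(200\kappa)}\,f_{\rm avg}(\pi)\ge\Big(k-\frac32+\frac{cL}{400}\Big)f_{\rm avg}(\pi).$$

Since $L=(\frac14+o(1))\ln k/\ln\ln k$, the theorem follows. ∎
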